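# Palm densities of wave height and wavelength without a fourth spectral moment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Åberg, Rychlik and Leadbetter derived the joint Palm density of the positions and heights of the crest and trough of a Gaussian wave, both in space and as seen from a moving ship. Their theorem and its later refinements need twice differentiable sample paths. We prove that the density exists for every $C^1$ Gaussian sea whose covariance has a locally integrable fourth derivative *away from the origin*, apart from two explicit families of line spectra. The expected number of critical points may be infinite. When the fourth spectral moment is finite, we give a necessary and sufficient condition for the density to exist and show that the original formulas then hold. Finally, the order four is sharp: there are seas with all spectral moments of order less than four finite whose half-wavelength has a purely singular law.

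## 1. Introduction

### 1.1 Setting

Throughout, $W(x,t)$ is a centred stationary Gaussian field on $\mathbb R^2$ with $C^1$ sample paths. Put $X=W(\cdot,0)$ and
$$K(x)=\mathbb E X(0)X(x)=\int e^{i\kappa x}\mu(d\kappa),\qquad \lambda_j=\int|\kappa|^j\mu(d\kappa),$$
where $\mu$ is symmetric. We assume $\lambda_2>0$. Since the paths are $C^1$, we have $\lambda_2<\infty$, $K\in C^2$ and $|K''|\le\lambda_2$.

A *centre* is a point $c$ with $X(c)=0$ and $X'(c)<0$. Let $(a,b)$ be the component of $\{X'<0\}$ containing $c$. Almost surely all components are bounded. Indeed, for rational $q$ the events $\{X(n)>q>X(m)\text{ for all integers }m>n\}$, $n\in\mathbb Z$, are disjoint and equally likely, hence null, and the left half-line is treated symmetrically.

We call $(a,b,c)$ a *wave*. Its *half-wavelength* is $b-a$ and its *mark* is
$$(c-a,\ b-c,\ X(a),\ X(b))\in\mathcal O:=(0,\infty)^3\times(-\infty,0).$$
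For $C^2$ paths this is the vector $(x_2,x_3,H_2,H_3)$ of [1]. In general $[a,b]$ is almost surely the maximal interval of monotonicity around $c$, because the maximum of $X'$ over a rational interval has no atom at $0$ (Ylvisaker's theorem, see [5]).

A ship with velocity $v$ is *overtaken* at time $t$ if
$$W=0,\qquad W_x<0,\qquad W_t+vW_x>0\qquad\text{at }(vt,t).$$
The mark of this event is that of the centre $vt$ in the profile $W(\cdot,t)$.

Let $\nu$ and $\nu_v$ be the intensities of centres and of overtaking times. Both are finite by Rice's formula. The *spatial Palm law* $\mathcal L(E)$ is the intensity of centres with mark in $E$, divided by $\nu$. The *encountered Palm law* $\mathcal L_v$ is defined in the same way from overtaking times, whenever $\nu_v>0$.

### 1.2 Previous results

The main results of Åberg, Rychlik and Leadbetter [1, Theorems 7.2 and 7.4] say that $\mathcal L$ and $\mathcal L_v$ have densities, given by formula (2) below. They assume that

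1. the paths are $C^2$;
2. the spectrum has a continuous component;
3. the number of zeros of $X'$ in $[0,1]$ has finite variance.

Lindgren, Podgórski and Rychlik [8] give a short proof of the analogous formula for successive crossing intervals of a smooth process. Armentano, Azaïs and León [3] prove the Gaussian Kac–Rice formula assuming only $C^1$ paths and nondegenerate values. Applied to $(X'(a),X'(b),X(c))$, this makes assumption 3 unnecessary. The required nondegeneracy holds whenever $\operatorname{supp}\mu$ has an accumulation point [2, Lemma A.2].

To my knowledge, the best available result therefore needs $C^2$ paths and a nondegeneracy condition. Its method counts critical points. Their intensity is $\pi^{-1}\sqrt{\lambda_4/\lambda_2}$, so the method does not apply when $\lambda_4=\infty$.

For nonsmooth processes, densities are known for a single first-passage time or random location [6, 12]. Those results do not give the joint law of the two ends of a wave.

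### 1.3 New results

Our regularity assumption concerns only nonzero lags.

> **(H)** The distributional derivative $K^{(4)}$ is a locally integrable function on $(0,\infty)$.

Call $\mu$ *odd-harmonic* if $\alpha\in\operatorname{supp}\mu\subset\{0\}\cup\alpha(2\mathbb Z+1)$ for some $\alpha>0$.

> **(N)** The support of $\mu$ has at least five points, and $\mu$ is not odd-harmonic.

Every spectrum with a continuous component satisfies (N).

**Theorem 1.**

(a) *Under* (H) *and* (N)*, the law $\mathcal L$ and all the laws $\mathcal L_v$ have densities on $\mathcal O$.*

(b) *If $\lambda_4<\infty$, then $\mathcal L$ has a density if and only if* (N) *holds.*

To state the formulas, put $I_{r,s}=\mathbf 1\{X'<0\text{ on }(-r,s)\}$ and
$$Q=\frac{X'(0)^-}{\nu}\quad\text{for }\mathcal L,\qquad Q=\frac{(W_t(0,0)+vW_x(0,0))^+}{\nu_v}\quad\text{for }\mathcal L_v .$$
We write $p_\xi$ for the density of a Gaussian vector $\xi$. Conditional expectations are defined by Gaussian regression.

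**Theorem 2.** *Assume* (H) *and* (N)*, and let $f(r,s,u,w)$ be the density of $\mathcal L$ or of $\mathcal L_v$. The vectors $\xi$ and $\zeta$ below are nondegenerate for almost every $(r,s)$.*

(a) *Let $\xi=(X(0),X(-r),X(s))$ and, for $i,j\in\{0,1\}$,*
$$G_{ij}(r,s,u,w)=\mathbb E\big[Q\,|X'(-r)|^i|X'(s)|^jI_{r,s}\,\big|\,\xi=(0,u,w)\big]\,p_\xi(0,u,w).$$
*Then, in the sense of distributions on $\mathcal O$,*
$$f=\partial_r\partial_sG_{00}+\partial_u\partial_sG_{10}-\partial_r\partial_wG_{01}-\partial_u\partial_wG_{11}.\tag{1}$$

(b) *Suppose $\lambda_4<\infty$. Let $X''$ be the mean-square derivative of $X'$, and let $\zeta=(X'(-r),X'(s),X(0),X(-r),X(s))$. Then almost everywhere*
$$f=\mathbb E\big[Q\,X''(-r)^-X''(s)^+I_{r,s}\,\big|\,\zeta=(0,0,0,u,w)\big]\,p_\zeta(0,0,0,u,w).\tag{2}$$

Thus the formulas of [1] are valid whenever $X''$ exists in mean square and $\mathcal L$ has a density at all.

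The last theorem shows that the order four in (H) cannot be lowered. Let $\psi\ge1+|\kappa|^3$ be even and continuous. Let $\mathcal S_\psi$ be the set of nonzero even functions $S\ge0$ with $\int\psi S<\infty$, with the metric $\int\psi|S_1-S_2|$. It is a Baire space. Each $S\in\mathcal S_\psi$ is the spatial spectral density of a $C^1$ sea, for instance a long-crested deep-water sea.

**Theorem 3.** *Suppose $\liminf_{\kappa\to\infty}\psi(\kappa)/\kappa^4=0$. For every $S$ in a dense $G_\delta$ subset of $\mathcal S_\psi$, there is a deterministic Lebesgue-null set that almost surely contains all half-wavelengths. The half-wavelength then has a purely singular law under $\mathcal L$ and under every $\mathcal L_v$.*

Taking $\psi=1+|\kappa|^3+\kappa^4/\log(e+|\kappa|)$ gives singular examples with $K\in C^{3,\gamma}(\mathbb R)$ for all $\gamma<1$. I do not claim that (H) is necessary for an individual spectrum.

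### 1.4 Spectra satisfying (H)

Condition (H) is preserved under sums of spectral measures. It holds in each of the following cases.

* The moment $\lambda_4$ is finite.
* For large $|\kappa|$, $\mu$ has a density $S$, and $\kappa^4S$ is square integrable there. This follows from Plancherel's theorem. It includes every $S=O(|\kappa|^{-\beta})$ with $\beta>9/2$.
* For large $|\kappa|$, $\mu$ has a $C^m$ density $S$, and $(\kappa^4S)^{(m)}$ is integrable there, for some $m$. In this case $x^mK^{(4)}(x)$ is continuous.

For example, a long-crested deep-water sea with frequency spectrum $C\omega^{-p}$ for large $\omega$ has spatial spectrum $C'|\kappa|^{-(p+1)/2}$ for large $|\kappa|$. The earlier results require $p>9$. Theorem 1 covers all $p>5$, which is the whole range in which centres have finite intensity.

The assertions about $\mathcal L$ involve only the process $X$, so they also apply to time records at a fixed point. This covers time records with the Pierson–Moskowitz and JONSWAP spectra without a cut-off. These spectra decay like $\omega^{-5}$ and have infinite fourth moment.

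**Method.** An end of a wave is a first-passage point of $X'$. We control it by an increment of a running maximum, which has finite mean density however rough $X'$ is. A random tilt makes the two ends negatively correlated, at a cost given by the Hardy–Littlewood maximal function of $K^{(4)}$. The weak $(1,1)$ inequality then excludes a singular part.

## 2. Reduction to the spatial law

For measurable $F\ge0$ on $C^1(\mathbb R^2)$, put
$$\Pi(F)=\mathbb E\sum_cF\big(W(c+\cdot,\cdot)\big),\qquad \Pi_v(F)=\mathbb E\sum_tF\big(W(vt+\cdot,t+\cdot)\big).$$
The sums run over the centres and the overtaking times in $[0,1]$. Let $V=-W_t/W_x$ be the local wave velocity.

The next lemma is the Doppler relation of [1] for arbitrary functionals. Its proof is the standard change of variables for stationary fibre processes (compare [10]).

**Lemma 4.** $\Pi_v(F)=\Pi\big((V(0,0)-v)^+F\big)$. *In particular, $\mathcal L_v\ll\mathcal L$.*

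*Proof.* Where $W_x<0$ we have $W_t+vW_x=|W_x|(V-v)$. So $t$ is an overtaking time exactly when $(vt,t)$ lies in $\Gamma=\{W=0,\ W_x<0,\ V>v\}$.

By the implicit function theorem, $\Gamma$ is a countable disjoint union of Borel pieces of $C^1$ graphs $x=\gamma(t)$ with $\gamma'=V>v$. Substituting $y=\gamma(t)-vt$ on each piece gives, for Borel $G\ge0$,
$$\int\sum_{t:(y+vt,t)\in\Gamma}G(y+vt,t)\,dy=\int\sum_{x:(x,t)\in\Gamma}(V(x,t)-v)\,G(x,t)\,dt .$$
Choose $G(x,t)=\mathbf 1\{0\le t\le1,\ 0\le x-vt\le1\}\,F(W(x+\cdot,t+\cdot))$, take expectations and use stationarity. ∎

## 3. A two-point estimate for running maxima

Fix $0<\delta\le\varepsilon$. For $f\in C[-\varepsilon,\varepsilon]$ and $\theta\in\mathbb R$, define
$$D_\theta(f)=\Big(\max_{|x|\le\delta}f(x)+\theta\delta-\max_{-\varepsilon\le y\le-\delta}\big(f(y)+\theta y\big)\Big)^+ .$$
Introduce the *quotients*
$$q_x=\frac{f(x)-f(0)}{\delta}\quad(|x|\le\delta),\qquad \bar q_y=\frac{f(0)-f(y)}{|y|}\quad(-\varepsilon\le y\le-\delta).$$
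Then
$$D_\theta(f)=\Big(\max_x\delta(q_x+\theta)+\min_y|y|(\bar q_y+\theta)\Big)^+.\tag{3}$$
Hence $D_\theta(f)$ is nondecreasing in $\theta$ and in every quotient. It follows that
$$D_\theta(f)\le D_{2\theta}(f+e)\quad\text{if $e$ is $\theta$-Lipschitz.}\tag{4}$$

**Lemma 5.** *Given $f$ and $\theta\ge0$, there is an interval of length $D_\theta(f)$ with the following property. If $e$ is $\theta$-Lipschitz and some $x_0\in[-\delta,\delta]$ satisfies*
$$(f+e)(x_0)=0,\qquad f+e\le0\ \text{ on }[-\varepsilon,x_0],$$
*then $e(0)$ lies in this interval.*

*Proof.* We have $-e(0)\le-e(x_0)+\theta\delta\le\max_{|x|\le\delta}f(x)+\theta\delta$. For $-\varepsilon\le y\le-\delta$ we have $-e(0)\ge-e(y)+\theta y\ge f(y)+\theta y$. ∎

The next bound uses the expected maximum of a process with stationary increments. This device comes from persistence theory [4, 11].

**Lemma 6.** $\ \mathbb E D_\theta(X')\le\delta\big(4\theta^++2\varepsilon^{-1}\mathbb E\max_{[0,\varepsilon]}X'\big)$.

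*Proof.* By monotonicity we may assume $\theta\ge0$. Put $F(x)=X'(x)+\theta x$ and $m(t)=\mathbb E\max_{[0,t]}F$. The function $m$ is finite and continuous, and $m(0)=0$. Since $F$ has stationary increments,
$$m(t+h)-m(t)=\mathbb E\Big(\max_{[0,h]}F-\max_{[-t,0]}F\Big)^+ .$$
This is nonincreasing in $t$, so $m$ is concave. Moreover,
$$D_\theta(X')\le2\theta\delta+\Big(\max_{[-\delta,\delta]}F-\max_{[-\varepsilon,-\delta]}F\Big)^+ .$$
The last term has mean $m(\varepsilon+\delta)-m(\varepsilon-\delta)$, which is at most $2\delta\,m(\varepsilon)/\varepsilon$ by concavity. Finally, $m(\varepsilon)\le\theta\varepsilon+\mathbb E\max_{[0,\varepsilon]}X'$. ∎

Now assume (H). For a compact interval $J\subset(0,\infty)$, put
$$g=|K^{(4)}|\mathbf 1_J\in L^1(\mathbb R),\qquad g^*(\ell)=\sup_{h>0}\frac1{2h}\int_{\ell-h}^{\ell+h}g .$$

**Lemma 7.** *Let $\theta\ge0$ and $\ell=b-a$, and suppose $[\ell-2\varepsilon,\ell+2\varepsilon]\subset J$. Put $U_1(x)=X'(a-x)$ and $U_2(x)=X'(b+x)$. Then*
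$$\mathbb E\big[D_\theta(U_1)D_\theta(U_2)\big]\le C\delta^2\big(1+g^*(\ell)\big),$$
*where $C$ depends only on $\theta$, $\varepsilon$ and $K$.*

*Proof.* We use a form of Slepian's comparison [7]. Let $G,G'$ be jointly Gaussian vectors with $\operatorname{Cov}(G_i,G'_j)\le0$ for all $i,j$, and let $F_1,F_2$ be Lipschitz and nondecreasing in each variable. Then
$$\mathbb E F_1(G)F_2(G')\le\mathbb E F_1(G)\,\mathbb E F_2(G').\tag{5}$$
To see this, mollify $F_1,F_2$ and multiply the cross-covariances by $t\in[0,1]$. The $t$-derivative of the left side is $\sum_{i,j}\operatorname{Cov}(G_i,G'_j)\,\mathbb E[\partial_iF_1\,\partial_jF_2]\le0$.

We may assume $g^*(\ell)<\infty$. For $|x|,|y|\le\varepsilon$,
$$\operatorname{Cov}\big(U_1(x)-U_1(0),\,U_2(y)-U_2(0)\big)=-\int_0^x\!\!\int_0^yK^{(4)}(\ell+x'+y')\,dy'dx'.$$
The absolute value of this is at most
$$\min(|x|,|y|)\int_{|t|\le|x|+|y|}g(\ell+t)\,dt\le4|x||y|\,g^*(\ell).$$
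Put $\Lambda=1+4g^*(\ell)$. It follows that $\operatorname{Cov}(q,q')\le\Lambda$ for every quotient $q$ of $U_1$ and every quotient $q'$ of $U_2$.

Let $Z\sim N(0,\Lambda)$ be independent of $X$, and put $\theta'=\theta+\sqrt\Lambda$. Then $\operatorname{Cov}(q+Z,q'-Z)\le0$. Apply (5) to (3) on finite grids, and refine the grids using dominated convergence. This gives
$$\mathbb E\big[D_{\theta'+Z}(U_1)D_{\theta'-Z}(U_2)\big]\le\mathbb E D_{\theta'+Z}(U_1)\ \mathbb E D_{\theta'-Z}(U_2)\le C\delta^2\Lambda .$$
The last step is Lemma 6, applied conditionally on $Z$; both $U_1$ and $U_2$ have the law of $X'$.

The event $\{|Z|\le\sqrt\Lambda\}$ is independent of $X$ and has probability greater than $1/2$. On it, $\theta'\pm Z\ge\theta$. So the left side is at least $\frac12\mathbb E[D_\theta(U_1)D_\theta(U_2)]$. ∎

## 4. Absolute continuity at nondegenerate configurations

For $z=(a,b,c)$ with $a<c<b$, put
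$$\zeta(z)=\big(X'(a),X'(b),X(c),X(a),X(b)\big),\qquad M(z)=\big(a,b,c,X(a),X(b)\big).$$
For $k\in\{2,3,5\}$, a superscript $k$ denotes the first $k$ coordinates. Let $T_k$ be the deterministic open set of those $z$ for which $\zeta^k(z)$ is nondegenerate.

**Proposition 8.** *Assume* (H)*. Let $k\in\{2,3,5\}$, and let $E\subset\mathbb R^k$ be a Borel set of Lebesgue measure zero. Almost surely, no wave $z\in T_k$ satisfies $M^k(z)\in E$.*

*Proof.* It suffices to treat the waves in some neighbourhood of each $z_0=(a_0,b_0,c_0)\in T_k$.

**Step 1: localisation.** The coordinates of $\zeta^k(z_0)$ are $L^2$ limits of finite linear combinations of values of $X$. So there are such combinations $\eta_1,\dots,\eta_k$ for which the matrix
$$A(z)=\big(\operatorname{Cov}(\zeta_i(z),\eta_j)\big)_{i,j\le k}$$
is invertible at $z_0$. After a linear change, $\eta=(\eta_1,\dots,\eta_k)$ is standard normal. Write
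$$X=X_0+h,\qquad h=\sum_j\eta_jh_j,\qquad h_j(x)=\mathbb E X(x)\eta_j .$$
Then $X_0$ is independent of $\eta$. Each $h_j$ is a finite combination of translates of $K$, so $h_j'$ is Lipschitz. Also,
$$A(z)\eta=\big(h'(a),h'(b),h(c),h(a),h(b)\big)^k.\tag{6}$$

Let $B$ and $B'$ be the closed cubes centred at $z_0$ with half-sides $\varepsilon$ and $2\varepsilon$. Choose $\varepsilon$ so small that on $B'$ we have $a<c<b$ and $A(z)$ is invertible. Then $a_0+4\varepsilon<c_0<b_0-4\varepsilon$. Define $g$ using the interval
$$J=[b_0-a_0-6\varepsilon,\ b_0-a_0+6\varepsilon]\subset(0,\infty).$$
At most one wave lies in $B$, since every such wave has $c_0\in(a,b)$.

Fix an integer $n\ge1$, and let
$$\Omega_n=\Big\{|\eta|\le n,\ \max_{[a_0-2\varepsilon,\,b_0+2\varepsilon]}|X'|\le n\Big\}.$$
Define
$$\sigma(\cdot)=\mathbb P\big(\Omega_n,\text{ and some wave }z\in B\text{ has }M^k(z)\in\cdot\,\big).$$
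This is a finite measure on $\mathbb R^k$ with bounded support. Since $n$ is arbitrary, it suffices to prove that $\sigma$ is absolutely continuous.

**Step 2: the mass of a cube.** Let $R(y,\delta)$ be the closed cube with centre $y\in\mathbb R^k$ and half-side $\delta$. We claim that, with $C$ independent of $y$ and $\delta$,
$$\sigma(R(y,\delta))\le C\delta^k\big(1+g^*(y_2-y_1)\big),\qquad 0<\delta\le\varepsilon .\tag{7}$$
Put $\bar z=(y_1,y_2,y_3)$, where $y_3=c_0$ if $k=2$. We may assume $\bar z\in B'$, since otherwise the cube has no mass. Choose $\theta$ such that $h'$ is $\theta$-Lipschitz whenever $|\eta|\le n$, and set
$$\Delta_1=D_\theta\big(X_0'(y_1-\cdot)\big),\qquad\Delta_2=D_\theta\big(X_0'(y_2+\cdot)\big).$$

Suppose that $\Omega_n$ occurs and that a wave $z\in B$ has $M^k(z)\in R(y,\delta)$. Then $|b-y_2|\le\delta$, $X'(b)=0$, and $X'\le0$ on $[y_2-\varepsilon,b]$. By Lemma 5, $h'(y_2)$ lies in an interval of length $\Delta_2$ determined by $X_0$. By reflection, $h'(y_1)$ lies in such an interval of length $\Delta_1$.

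If $k\ge3$, then $|X(y_3)|\le n\delta$. If $k=5$, then $|X(y_1)-y_4|$ and $|X(y_2)-y_5|$ are at most $(n+1)\delta$. By (6), the vector $A(\bar z)\eta$ therefore lies in a box determined by $X_0$, of volume at most $C\delta^{k-2}\Delta_1\Delta_2$.

Given $X_0$, the vector $A(\bar z)\eta$ has a density that is bounded uniformly in $\bar z\in B'$. Hence
$$\sigma(R(y,\delta))\le C\delta^{k-2}\,\mathbb E[\Delta_1\Delta_2].$$
By independence, (4) and Lemma 7,
$$\mathbb P(|\eta|\le n)\,\mathbb E[\Delta_1\Delta_2]\le\mathbb E\big[D_{2\theta}(X'(y_1-\cdot))\,D_{2\theta}(X'(y_2+\cdot))\big]\le C\delta^2\big(1+g^*(y_2-y_1)\big).$$
This proves (7).

**Step 3: there is no singular part.** The set $O_t=\{g^*>t\}$ is open. The Hardy–Littlewood inequality, applied to $g\mathbf 1_{\{g>t/2\}}$, gives
$$t\,|O_t|\le C\int_{\{g>t/2\}}g\longrightarrow0\qquad(t\to\infty).\tag{8}$$
Take $t$ so large that $|O_t|\le\varepsilon$.

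Let $(\ell,\ell+\delta)$ be a component of $O_t$. Then $g^*(\ell)\le t$. The part of $\operatorname{supp}\sigma$ on which $y_2-y_1\in(\ell,\ell+\delta)$ can be covered by $C\delta^{1-k}$ cubes of half-side $\delta$ centred on the hyperplane $\{y_2-y_1=\ell\}$. By (7), its mass is at most $C(1+t)\delta$. Summing over components gives
$$\sigma\{y:y_2-y_1\in O_t\}\le C(1+t)|O_t| .$$

The null set $E\cap\{y:y_2-y_1\notin O_t\}$ can be covered by small cubes, centred at its own points, of arbitrarily small total volume. By (7) it has no $\sigma$-mass. Thus $\sigma(E)\le C(1+t)|O_t|$, which tends to $0$ by (8). ∎

## 5. Proof of Theorem 1(a)

We show successively that almost surely every wave lies in $T_2$, in $T_3$ and in $T_5$. Write $\ell=b-a$.

**Every wave lies in $T_2$.** If $z\notin T_2$, then $X'(b)=\pm X'(a)$ almost surely. So $e^{i\kappa\ell}$ is identically $1$ or identically $-1$ on $\operatorname{supp}\mu\setminus\{0\}$. Only countably many $\ell$ have this property, and we treat them one at a time.

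In the first case $X$ is almost surely $\ell$-periodic. It is then strictly decreasing on no interval of length $\ell$.

In the second case $\operatorname{supp}\mu\subset\{0\}\cup\alpha(2\mathbb Z+1)$ with $\alpha=\pi/\ell$. By (N), $\pm\alpha\notin\operatorname{supp}\mu$. For every other odd multiple $\kappa$ of $\alpha$,
$$\int_0^\ell e^{i\kappa y}\sin(\alpha y)\,dy=\frac{\alpha(1+e^{i\kappa\ell})}{\alpha^2-\kappa^2}=0 .$$
So $\int_0^\ell X'(x+y)\sin(\alpha y)\,dy$ has variance zero. By continuity, it almost surely vanishes for all $x$. Hence $X'$ is not negative throughout any open interval of length $\ell$.

**Every wave lies in $T_3$.** If $z\in T_2\setminus T_3$, there are real $\beta,\gamma$ with $X(c)=\beta X'(a)+\gamma X'(b)$ almost surely. Thus
$$e^{i\kappa c}=i\kappa\big(\beta e^{i\kappa a}+\gamma e^{i\kappa b}\big),\qquad\kappa\in\operatorname{supp}\mu .$$
This is impossible if $0\in\operatorname{supp}\mu$. Otherwise, by (N) and symmetry, we can fix three distinct positive points $\kappa_1,\kappa_2,\kappa_3$ of the support. Taking squared moduli gives
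$$\kappa_j^{-2}=\beta^2+\gamma^2+2\beta\gamma\cos\kappa_j\ell .$$
So the determinant with rows $(1,\kappa_j^{-2},\cos\kappa_j\ell)$ vanishes.

This determinant equals $\sum_jd_j\cos\kappa_j\ell$ with all $d_j\ne0$. It is a nonzero analytic function of $\ell$, so it has only countably many zeros. By Proposition 8 with $k=2$, almost surely no half-wavelength is one of these zeros.

**Every wave lies in $T_5$.** Fix distinct $\kappa_1,\dots,\kappa_5\in\operatorname{supp}\mu$, and put $e_j(x)=e^{i\kappa_jx}$. If $z\notin T_5$, the matrix with columns
$$\big(e_j'(a),e_j'(b),e_j(c),e_j(a),e_j(b)\big),\qquad 1\le j\le5,$$
is singular. Its determinant is analytic in $z$.

Invertible row operations turn these columns into the successive divided differences of $e_j$ at the nodes $a,a,c,b,b$. As $z\to0$, the resulting matrix tends to $((i\kappa_j)^m/m!)_{0\le m\le4,\ 1\le j\le5}$, which is invertible by Vandermonde's formula. So the determinant is not identically zero, and the complement of $T_5$ in $\{a<c<b\}$ is Lebesgue-null. By Proposition 8 with $k=3$, almost surely no wave lies in this complement.

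**Conclusion.** Let $E_0\subset\mathcal O$ be a Borel null set. Then
$$\{(a,b,c,u,w):(c-a,b-c,u,w)\in E_0\}$$
is null in $\mathbb R^5$. By Proposition 8 with $k=5$, almost surely no wave has its mark in $E_0$. Hence $\mathcal L(E_0)=0$, and Lemma 4 gives $\mathcal L_v(E_0)=0$. ∎

## 6. Proof of Theorem 2

We need a Kac–Rice formula that does not require $C^1$ paths. As usual (see [3, 5]), it comes from an area formula. We use that of Marcus and Mizel [9]: if $T\subset\mathbb R^d$ is open and $\Phi\in W^{1,q}_{\rm loc}(T;\mathbb R^d)$ is continuous, with $q>d$, then for Borel $G\ge0$,
$$\int\sum_{z:\Phi(z)=y}G(z)\,dy=\int_TG(z)\,|\det D\Phi(z)|\,dz .$$

**Lemma 9.** *Let $T\subset\mathbb R^d$ be open. Let $\xi:T\to\mathbb R^d$ be a field with continuous paths, jointly Gaussian with $W$ and not necessarily centred. Suppose that $\xi$ is continuously differentiable in mean square, with derivative $\dot\xi$, and that every $\xi(z)$ is nondegenerate. Then, for Borel $F\ge0$,*
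$$\mathbb E\sum_{z:\xi(z)=0}F(z,W)=\int_T\mathbb E\big[|\det\dot\xi(z)|\,F(z,W)\,\big|\,\xi(z)=0\big]\,p_{\xi(z)}(0)\,dz .$$

*Proof.* It suffices to work near a fixed point $z_0$. A measurable version of $\dot\xi$ is almost surely the weak derivative of $\xi$, as one sees by integrating against countably many test functions. All its moments are locally bounded. Hence $\xi\in W^{1,q}_{\rm loc}$ almost surely, for every finite $q$.

Regress on $\eta=\xi(z_0)$:
$$W=W_0+h\cdot\eta,\qquad\xi(z)=\xi_0(z)+A(z)\eta .$$
Here $(W_0,\xi_0)$ is independent of $\eta$. The matrix $A(z)$ is $C^1$ in $z$ and invertible near $z_0$. Put $\Phi_y(z)=A(z)^{-1}(y-\xi_0(z))$. Then $\xi(z)=0$ exactly when $\Phi_0(z)=\eta$, and $D\Phi_0=-A^{-1}(\dot\xi_0+\dot A\Phi_0)$.

Define finite measures $m_{z,y}$ on $C^1(\mathbb R^2)\times\mathbb R^{d\times d}$ by
$$\int H\,dm_{z,y}=\frac{\mathbb E\Big[H\big(W_0+h\cdot\Phi_y(z),\ \dot\xi_0(z)+\dot A(z)\Phi_y(z)\big)\,p_\eta(\Phi_y(z))\Big]}{|\det A(z)|}.$$
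Condition on $(W_0,\xi_0)$ and apply the area formula to $\Phi_0$. This gives
$$\mathbb E\sum_{\xi(z)=0}F(z,W)=\iint|\det L|\,F(z,\omega)\,m_{z,0}(d\omega,dL)\,dz .$$

Fix $z$. The substitution $y=\xi_0(z)+A(z)\eta$ shows that $m_{z,y}\,dy$ is the joint law of $(W,\dot\xi(z),\xi(z))$. So for almost every $y$, the measure $m_{z,y}$ equals $p_{\xi(z)}(y)$ times the regression law of $(W,\dot\xi(z))$ given $\xi(z)=y$. Both families of measures are weakly continuous in $y$. They therefore agree at $y=0$. ∎

The nondegeneracy asserted in Theorem 2 follows from Section 5, because $T_5$ has full measure and is invariant under common translations of $a,b,c$.

**Proof of (a).** Let $(-r_0,s_0)$ be the component of $\{X'<0\}$ containing $0$. By Lemma 9 with $d=1$ and Lemma 4, for $\varphi\in C_c^\infty(\mathcal O)$,
$$\int\varphi f=p_{X(0)}(0)\,\mathbb E\big[Q\,\mathbf 1_{\{X'(0)<0\}}\,\varphi(r_0,s_0,X(-r_0),X(s_0))\,\big|\,X(0)=0\big].$$
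The function $(r,s)\mapsto\varphi(r,s,X(-r),X(s))$ vanishes near the axes. Integrating its mixed derivative over $(0,r_0)\times(0,s_0)$ shows that its value at $(r_0,s_0)$ is
$$\int_0^\infty\!\!\int_0^\infty I_{r,s}\Big(\varphi_{rs}+|X'(-r)|\varphi_{us}-|X'(s)|\varphi_{rw}-|X'(-r)X'(s)|\varphi_{uw}\Big)\,dr\,ds .$$
The derivatives of $\varphi$ are evaluated at $(r,s,X(-r),X(s))$. All terms are integrable, so we may use Fubini's theorem and then condition on $X(-r)$ and $X(s)$. We obtain
$$\int\varphi f=\int\big(\varphi_{rs}G_{00}+\varphi_{us}G_{10}-\varphi_{rw}G_{01}-\varphi_{uw}G_{11}\big),$$
which is (1).

**Proof of (b).** Since $\lambda_4<\infty$, Lemma 9 applies to $\zeta^3$ on $T_5$. The absolute value of the Jacobian is $|X''(a)X''(b)X'(c)|$. For Borel $\varphi\ge0$, use the weight
$$F=\mathbf 1\{0\le c\le1\}\ \mathbf 1\{X'<0\text{ on }(a,b)\}\ \varphi(c-a,b-c,X(a),X(b)).$$
Almost surely all waves lie in $T_5$, so the expected sum is $\nu\int\varphi\,d\mathcal L$. If $F$ is multiplied by $(V(c,0)-v)^+$, the expected sum is $\nu_v\int\varphi\,d\mathcal L_v$, by Lemma 4.

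On the right side of Lemma 9, translate $c$ to $0$ and condition further on the two heights. This gives (2) with $|X''(-r)X''(s)|$ in place of $X''(-r)^-X''(s)^+$.

Under the conditional law, the difference quotients of $X'$ still converge in mean square, and $X'(-r)=X'(s)=0$. So $X''(-r)\le0\le X''(s)$ almost surely on $\{I_{r,s}=1\}$. This proves (2). ∎

In [1] the indicator is written with $X'\le0$. By Ylvisaker's theorem this almost surely counts the same triples, so the same proof gives that version too.

## 7. Seas without a density

### Proof of Theorem 1(b)

Sufficiency is a special case of part (a). Suppose that (N) fails.

**Case 1: the support has at most four points.** Then $X$ lies in a translation-invariant space of trigonometric polynomials of dimension at most four. By Bulinskaya's lemma (see [5]), almost surely all zeros of $X'$ are simple.

The profile seen from a centre therefore lies in the set of those $F$ in this space for which $F(0)=0$, $F'(0)<0$, and the nearest zeros of $F'$ on both sides exist and are simple. This is an open subset of a vector space of dimension at most three. On it the mark is a $C^1$ function, by the implicit function theorem. Its image is null in $\mathbb R^4$, so $\mathcal L$ is singular.

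**Case 2: $\mu$ is odd-harmonic.** Write $X(x)=\rho\cos(\alpha x+\phi)+X_1(x)$, where $\rho$ is Rayleigh distributed and $X_1$ is independent of $(\rho,\phi)$. Since $X'(x+\pi/\alpha)=-X'(x)$, the function $X'$ has at least two zeros in $[0,2\pi/\alpha)$. If $X_1'\equiv0$, it has exactly two.

Otherwise let $p$ be the density of $X_1'(0)$, and put $m(x)=-\rho\alpha\sin(\alpha x+\phi)$. The variables $X_1'(x)$ and $X_1''(x)$ are independent. By Lemma 9, the expected number of zeros given $(\rho,\phi)$ is
$$\int_0^{2\pi/\alpha}\mathbb E|m'(x)+X_1''(x)|\,p(m(x))\,dx\le2+\mathbb E|X_1''(0)|\int_0^{2\pi/\alpha}p(m(x))\,dx .$$
The right side tends to $2$ as $\rho\to\infty$.

So for large $\rho$, with conditional probability close to one, $X'$ has exactly two zeros per period and $\max|X_1|<\rho$. These zeros are $\pi/\alpha$ apart, and $X$ changes sign between them. Hence the half-wavelength has an atom at $\pi/\alpha$, and $\mathcal L$ has no density. ∎

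### Proof of Theorem 3

The idea is that a weak, nearly monochromatic ripple forces both ends of a wave to occur at almost the same phase of the ripple.

We use the following continuity fact. If spectral measures converge weakly and have bounded third absolute moments, then the corresponding processes $X'$ converge in law in $C[-n,n]$. Indeed, their covariances converge, and the bound $\mathbb E(X'(x)-X'(y))^2\le2\lambda_3|x-y|$ gives tightness by Kolmogorov's criterion.

For an integer $n\ge1$ and a real $N>n$, let $\mathcal G_{n,N}$ be the set of functions in $C[-n,n]$ that can be written as
$$B\cos(Nx+\phi)+e(x),\qquad B>0,\qquad\max_{|x-y|\le2\pi/N}|e(x)-e(y)|<B/n .\tag{9}$$
This set is open. Write $X_S$ for the process with spectral density $S$, and let
$$\mathcal U_n=\big\{S\in\mathcal S_\psi:\ \mathbb P(X_S'\in\mathcal G_{n,N})>1-2^{-n}\text{ for some }N>n\big\}.$$
By the continuity fact and the portmanteau theorem, $\mathcal U_n$ is open.

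**The set $\mathcal U_n$ is dense.** Compactly supported densities are dense in $\mathcal S_\psi$. Fix such a density $S_0$; the process $X_{S_0}$ is smooth. Let $N\to\infty$ along a sequence with $\psi(N)/N^4\to0$, and put $\tau=\psi(N)^{-1/4}$. Then
$$\tau N\to\infty,\qquad\tau^2\psi(N)/N^2\to0 .$$

Adding the measure $\frac12\tau^2N^{-2}(\delta_N+\delta_{-N})$ to $S_0$ gives the slope process
$$X_{S_0}'(x)+\tau\rho\cos(Nx+\phi),$$
with $\rho$ standard Rayleigh. This belongs to $\mathcal G_{n,N}$ as soon as $2\pi n\max_{[-n,n]}|X_{S_0}''|<\tau N\rho$. The probability of this event tends to one.

Fix a large $N$, and spread the two atoms symmetrically over very short intervals. By the continuity fact, the resulting density lies in $\mathcal U_n$. Its distance from $S_0$ is at most $2\tau^2\psi(N)/N^2$, which is arbitrarily small.

**Singularity.** By Baire's theorem, $\bigcap_n\mathcal U_n$ is a dense $G_\delta$ set. Take $S$ in it, with corresponding frequencies $N_n>n$. By the Borel–Cantelli lemma, almost surely $X'\in\mathcal G_{n,N_n}$ for all large $n$.

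Fix such a path and any wave $(a,b,c)$. For large $n$ we have $[a,b]\subset[-n,n]$ and $b-a>2\pi/N_n$. Use the representation (9), and choose $x\in[b-2\pi/N_n,b]$ with $\cos(N_nx+\phi)=1$. Then
$$B+e(x)=X'(x)\le0=X'(b)=B\cos(N_nb+\phi)+e(b).$$
Hence $1-\cos(N_nb+\phi)<1/n$. The same argument on $[a,a+2\pi/N_n]$ gives $1-\cos(N_na+\phi)<1/n$. Therefore $b-a$ belongs to the deterministic set
$$E=\{\ell:\ e^{iN_n\ell}\to1\}.$$

For any bounded interval $I$, the integral $\int_{E\cap I}e^{iN_n\ell}\,d\ell$ tends to $|E\cap I|$ by dominated convergence. It also tends to $0$ by the Riemann–Lebesgue lemma. So $E$ is Lebesgue-null. It carries the law of the half-wavelength under $\mathcal L$, and by Lemma 4 under every $\mathcal L_v$. ∎

## References

[1] S. Åberg, I. Rychlik and M. R. Leadbetter, Palm distributions of wave characteristics in encountering seas, *Ann. Appl. Probab.* 18 (2008), 1059–1084.

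[2] M. Ancona and T. Letendre, Zeros of smooth stationary Gaussian processes, arXiv:2007.03240.

[3] D. Armentano, J.-M. Azaïs and J. R. León, On a general Kac–Rice formula for the measure of a level set, arXiv:2304.07424.

[4] F. Aurzada, N. Guillotin-Plantard and F. Pène, Persistence probabilities for stationary increment processes, arXiv:1606.00236.

[5] J.-M. Azaïs and M. Wschebor, *Level Sets and Extrema of Random Processes and Fields*, Wiley, 2009.

[6] J. Durbin, The first-passage density of a continuous Gaussian process to a general boundary, *J. Appl. Probab.* 22 (1985), 99–122.

[7] K. Joag-Dev, M. D. Perlman and L. D. Pitt, Association of normal random variables and Slepian's inequality, *Ann. Probab.* 11 (1983), 451–455.

[8] G. Lindgren, K. Podgórski and I. Rychlik, Effective computations of joint excursion times for stationary Gaussian processes, arXiv:2007.14220.

[9] M. Marcus and V. J. Mizel, Transformations by functions in Sobolev spaces and lower semicontinuity for parametric variational problems, *Bull. Amer. Math. Soc.* 79 (1973), 790–795.

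[10] J. Mecke and D. Stoyan, Formulas for stationary planar fibre processes I, *Math. Operationsforsch. Statist. Ser. Statist.* 11 (1980), 267–279.

[11] G. M. Molchan, Maximum of a fractional Brownian motion: probabilities of small values, *Comm. Math. Phys.* 205 (1999), 97–111.

[12] G. Samorodnitsky and Y. Shen, Intrinsic location functionals of stationary processes, *Stochastic Process. Appl.* 123 (2013), 4040–4064.
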